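\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\id}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bT}{\overline{T}}
\newcommand{\bP}{\overline{P}}
\newcommand{\bR}{\overline{R}}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Riesz projectors for the $\F$-functional calculus]{Riesz projectors for the $\F$-functional calculus:\\ necessary and sufficient conditions}
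\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\F$-functional calculus is known to generate projectors in odd dimension, for bounded vector operators whose components commute and have real spectra. We determine what happens when these assumptions are removed. In odd dimension we define the $\F$-resolvent operators for closed operators $T$ with noncommuting components. Their low order moments on a bounded spectral set vanish if and only if $T$ and its conjugate $\bT$ have the same Riesz projector there, and the next moment is then this projector. For bounded operators the same condition characterizes the well-posedness of the calculus. When $T$ commutes with $\bT$ we compute the candidate projector on every bounded spectral set and characterize when it is idempotent. A corrected formula gives the Riesz projectors of all vector operators, whereas for paravector operators no such formula exists in general. For bounded operators in even dimension, the integral gives the Riesz projector whenever the natural branch of the $\F$-resolvent is single valued on the contour.
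\end{abstract}

\maketitle

\noindent AMS Classification: 47A10, 47A60, 30G35.

\section{\bf Introduction}

The Fueter-Sce-Qian construction produces two hyperholomorphic functions from a holomorphic function of one variable. The first is a slice hyperholomorphic function $f$ on an open subset of $\rr^{n+1}$. The second is the monogenic function $\breve f=\Delta^hf$, where $\Delta$ is the Laplacian and
$$h:=\frac{n-1}{2}$$
is the Sce exponent. Slice hyperholomorphic functions lead to the $S$-functional calculus on the $S$-spectrum \cite{CGK}, and monogenic functions to the calculus of McIntosh and his collaborators \cite{Jef}. The $\F$-functional calculus of Colombo, Sabadini and Sommen \cite{CSS} links the two: it defines $\breve f(T)$ by an integral of $f$ around the $S$-spectrum of $T$.

Since this integral is not a Cauchy formula, two basic questions have no automatic answer. Does $\breve f(T)$ depend only on $\breve f$? Does the calculus produce the Riesz projectors? We answer both by necessary and sufficient conditions.

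Let $\rr_n$ be the real Clifford algebra with generators $e_1,\dots,e_n$, where $e_j^2=-1$, and basis $(e_A)$. We identify $\rr^{n+1}$ with the paravectors $x_0+\sum_j x_je_j$. We write $\mathbb S$ for the sphere of unit vectors and, for $I\in\mathbb S$, we put $\cc_I=\rr+I\rr$ and $ds_I=ds(-I)$. Let $V$ be a real Banach space and $V_n=V\otimes\rr_n$. A bounded paravector operator and its conjugate are $T=T_0+\underline T$ and $\bT=T_0-\underline T$, where $\underline T=\sum_{j=1}^ne_jT_j$ and the components $T_0,\dots,T_n$ belong to $\mathcal B(V)$. The $S$-spectrum $\sigma_S(T)$ is the set of paravectors $s$ for which $T^2-2s_0T+|s|^2\id$ is not invertible, and $\rho_S(T)$ is its complement.

\subsection{The $\F$-resolvent operators and the known results}
Suppose that $n$ is odd and that the components commute. With $\mathcal Q_s(T)=(s^2\id-s(T+\bT)+T\bT)^{-1}$ and $\gamma_n=(-4)^h(h!)^2$, the $\F$-resolvent operators are
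\begin{equation}\label{Fres}
\F_n^L(s,T)=\gamma_n(s\id-\bT)\mathcal Q_s(T)^{h+1},\qquad
\F_n^R(s,T)=\gamma_n\mathcal Q_s(T)^{h+1}(s\id-\bT).
\end{equation}
For a left slice hyperholomorphic function $f$ and a suitable neighbourhood $U$ of $\sigma_S(T)$ one sets
\begin{equation}\label{Fcalc}
\breve f(T)=\frac1{2\pi}\int_{\partial(U\cap\cc_I)}\F_n^L(s,T)\,ds_I\,f(s).
\end{equation}
As $\Delta^hx^{n-1}=\gamma_n$, the natural candidate for the projector onto the part of $\sigma_S(T)$ lying in a set $G$ is
\begin{equation}\label{Pcheck}
\check P=\frac1{2\pi\gamma_n}\int_{\partial(G\cap\cc_I)}\F_n^L(s,T)\,ds_I\,s^{n-1}.
\end{equation}

Colombo and Gantner \cite{CG} studied $\check P$ for $n=3$; see also \cite{CGK}. Colombo, De Martino and Sabadini \cite{CDS} proved that $\check P^2=\check P$ for every odd $n>3$, provided that $T_0=0$ and that $T_1,\dots,T_n$ commute and have real spectra. Their proof rests on an $\F$-resolvent equation and on the vanishing of the integrals \eqref{Pcheck} with $s^{n-1}$ replaced by $s^k$, $k\le n-2$. They deduce this vanishing from the monogenic functional calculus.

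Later work compared the $\F$-functional calculus with the monogenic one \cite{CDP25}, proved that the calculi of the Dirac fine structures do not depend on the representative $f$ \cite{CDP26}, and constructed harmonic and biharmonic Riesz projectors for $n=5$ \cite{CDM}. These results also concern bounded operators in odd dimension, with commuting components and an assumption of real spectra, usually with one component equal to zero. For even $n$, the $\F$-kernels were studied in \cite{CDQS}.

\subsection{Outline of the main results}
Let $P$ and $\bP$ be the Riesz projectors of $T$ and $\bT$ on $G$ given by the $S$-functional calculus. One would like to have $\check P=P$ for every $T$ and every $G$. This is false already for $2\times2$ matrices, and the obstruction is the difference $P-\bP$. We call $G$ \emph{balanced} if $P=\bP$.

Section \ref{prel} contains preliminary material. In Section \ref{series} we extend \eqref{Fres} to closed operators whose components need not commute. For bounded operators the extension is forced by the series expansion found in \cite{CDS}. We then prove the following.

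\begin{enumerate}[(I)]
\item Let $n\geq3$ be odd and let $T$ be closed and densely defined. The moments of order $k\le n-2$ of the $\F$-resolvent vanish if and only if $G$ is balanced, and then $\check P=P$ (Corollary \ref{cormain}). If the components commute and have real spectra, every $G$ is balanced, and no component has to vanish. For bounded $T$, the operator $\breve f(T)$ depends only on $\breve f$ if and only if each component of the domain of $f$ cuts out a balanced spectral set (Theorem \ref{well}).

\item Suppose in addition that $T$ commutes with $\bT$. Then $\check P=P$ if and only if $G$ is balanced, and
$$\check P^2=\check P\quad\Longleftrightarrow\quad \bT^{\,h}T^hP(\id-\bP)=0$$
(Theorem \ref{main}).

\item For every vector operator, with no commutativity or spectral assumption,
$$\check P=\frac{1+c_h}2\,P+\frac{1-c_h}2\,\bP,\qquad c_h:=4^{-h}\binom{2h}h .$$
So $\check P$ is a projector if and only if $\sigma_S(T)\cap G$ is invariant under $s\mapsto-s$, and $P$ is always a linear combination of the integrals \eqref{Pcheck} for $G$ and $-G$ (Theorem \ref{vector}). In contrast, there is a paravector operator with commuting components whose Riesz projector is not of the form $\breve f(T)$ for any $f$ (Proposition \ref{norepair}).

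\item Let $n$ be even and let $T$ be bounded. The $\F$-resolvent is single valued along a contour if and only if the contour encloses a balanced set, and then $\check P=P$ (Theorem \ref{even}). In particular, the theorem of \cite{CDS} extends to all even dimensions (Corollary \ref{evencor}).
\end{enumerate}

Examples \ref{triangular} and \ref{nested} show that the commutation assumption in (II) cannot be dropped, and that in even dimension some balanced sets cannot be isolated by a contour. We do not treat unbounded operators in even dimension. The proofs use neither the $\F$-resolvent equation nor the monogenic functional calculus. Two technical lemmas are proved in the Appendix.

\section{\bf Preliminary material}\label{prel}

Throughout, $n\ge2$, and $z^*$ denotes the complex conjugate of $z\in\cc$. We let $s=u+Iv\in\cc_I$ correspond to $z=u+iv\in\cc$, and we write $\Gamma_I$ for the copy in $\cc_I$ of a curve $\Gamma\subset\cc$.

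An axially symmetric open set has the form $G=\{u+Iv:\ u+iv\in D,\ I\in\mathbb S\}$, where $D=D^*$ is open in $\cc$. We call $D$ the trace of $G$. The set $G$ is a bounded slice Cauchy domain if $D$ is a bounded Cauchy domain, that is, a bounded open set whose boundary consists of finitely many disjoint piecewise $C^1$ Jordan curves. A holomorphic function $f$ on $D$ with $f(z^*)=f(z)^*$ induces the intrinsic function $u+Iv\mapsto\operatorname{Re}f(z)+I\operatorname{Im}f(z)$ on $G$, which we also denote by $f$. The left and the right slice hyperholomorphic functions on $G$ are the sums $\sum_Af_Ae_A$ and $\sum_Ae_Af_A$ with intrinsic $f_A$.

We denote by $\mathcal B(V_n)$ the bounded right linear operators on $V_n$, and by $\mathcal K(V_n)$ the closed, densely defined ones. A Clifford number is identified with the corresponding left multiplication. Let
$$\iota\Big(\sum_Av_Ae_A\Big)=\sum_A(-1)^{|A|}v_Ae_A,\qquad \overline L:=\iota L\iota$$
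for any operator $L$. The map $L\mapsto\overline L$ preserves sums and products, and on paravector operators it is the usual conjugation. We call $T\in\mathcal K(V_n)$ a \emph{vector operator} if $\bT=-T$.

We compute slice integrals by complex ones, an idea for which we refer to \cite{Gan20,Vas}. Let $X=V_n\otimes\cc$, where the new unit $i$ commutes with everything, and extend all operators, including $\iota$, complex linearly. For $T\in\mathcal K(V_n)$ let $\Sigma$ be the spectrum of $T$ on $X$ and let $\Omega=\cc\setminus\Sigma$. Then $\Sigma=\Sigma^*$, and $\Sigma$ is also the spectrum of the similar operator $\bT$. For $z\in\Omega$ put
$$R(z)=(z\id-T)^{-1},\qquad \bR(z)=(z\id-\bT)^{-1}.$$
Since $(z\id-T)(z^*\id-T)=T^2-2uT+|z|^2\id$, we have $s\in\rho_S(T)$ if and only if $z\in\Omega$.

For $L=L_1+iL_2$ with $L_1,L_2\in\mathcal B(V_n)$ define
$$\pi_I^L(L)=L_1+L_2I,\qquad \pi_I^R(L)=L_1+IL_2 .$$
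The factorization above shows that $\pi^L_I(R(z))$ and $\pi^R_I(R(z))$ are the left and right $S$-resolvent operators. Multiplying $L$ by $u+iv$ multiplies $\pi_I^L(L)$ by $u+Iv$ on the right. Hence, for a continuous operator function $\Psi$ on a curve $\Gamma$ and an intrinsic $f$,
\begin{equation}\label{transfer}
\frac1{2\pi}\int_{\Gamma_I}\pi_I^L(\Psi(z))\,ds_I\,f(s)=\pi_I^L\Big(\frac1{2\pi i}\int_\Gamma f(z)\Psi(z)\,dz\Big).
\end{equation}
The same holds for $\pi_I^R$, with $f(s)\,ds_I$ on the left. If $\Gamma=\partial D$ with $D=D^*$, and if $\Psi(z^*)$ is the complex conjugate of $\Psi(z)$, the complex integral belongs to $\mathcal B(V_n)$. Both slice integrals are then equal to it, for every $I$.

Let $D$ be a bounded Cauchy domain with $\partial D\subset\Omega$, and set
$$P=\frac1{2\pi i}\int_{\partial D}R(z)\,dz,\qquad \bP=\frac1{2\pi i}\int_{\partial D}\bR(z)\,dz .$$
We use the following classical facts \cite[Theorem III.6.17]{Kato}, for $T$ and for $\bT$.
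\begin{enumerate}[(R1)]
\item $P$ is a projector commuting with $R(z)$. The restriction $T|_{PX}$ is bounded and has spectrum $\Sigma\cap D$. Thus $R(z)P$ extends holomorphically to $\cc\setminus(\Sigma\cap D)$, and $R(z)P=z^{-1}P+O(z^{-2})$ at infinity. Also $TP=\frac1{2\pi i}\int_{\partial D}zR(z)\,dz$.
\item The part of $T$ in $(\id-P)X$ has spectrum $\Sigma\setminus D$. Thus $R(z)(\id-P)$ extends holomorphically to a neighbourhood of the closure of $D$.
\end{enumerate}

\begin{definition}
A bounded slice Cauchy domain $G$ is \emph{admissible} for $T$ if $\partial G\subset\rho_S(T)$. We then denote its trace by $D$. We say that $G$, or the spectral set $\sigma_S(T)\cap G$, is \emph{balanced} if $P=\bP$.
\end{definition}

By \eqref{transfer}, for admissible $G$ the operator $P$ is the Riesz projector of the $S$-functional calculus \cite{ACGS,Gan17}.

\begin{definition}
We say that $T$ \emph{commutes with} $\bT$ if $R(z)\bR(\zeta)=\bR(\zeta)R(z)$ for all $z,\zeta\in\Omega$. A bounded paravector operator is \emph{of real type} if $T_0\underline T=\underline TT_0$, $\sigma(T_0)\subset\rr$ and $\sigma(\underline T^2)\subset(-\infty,0]$, the spectra being taken on $X$.
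\end{definition}

Every vector operator commutes with its conjugate. A bounded paravector operator does so exactly when $T_0$ commutes with $T_1,\dots,T_n$, and the latter need not commute with each other. If all the components commute and have real spectra, then $\underline T^2=-\sum_jT_j^2$ and $T$ is of real type.

\begin{lemma}\label{balanced}
\begin{enumerate}[(a)]
\item Let $T$ be of real type and let $D$ be a bounded Cauchy domain with $\partial D\subset\Omega$. Then $P=\bP$ if and only if $\Sigma\cap D=(\Sigma\cap D)^*$. In particular, every admissible set is balanced. Moreover, $Q(x):=(x\id-T)(x\id-\bT)$ has spectrum in $[0,\infty)$ for real $x$.
\item Let $T$ be a vector operator and let $G$ be admissible. Then $-G$ is admissible, and $\bP$ is the Riesz projector of $T$ on $-G$. The set $\sigma_1=\sigma_S(T)\cap G$ is balanced if and only if $\sigma_1=-\sigma_1$.
\end{enumerate}
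\end{lemma}

\begin{proof}
(a) Take a maximal commutative subalgebra of $\mathcal B(X)$ containing $T_0$ and $\underline T$. It is closed and preserves spectra. For each of its characters $\chi$, the number $\chi(T_0)$ is real and $\chi(\underline T)$ is purely imaginary. So $\lambda=\chi(T)$, which runs through $\Sigma$, satisfies $\chi(\bT)=\lambda^*$. It follows that
$$\chi(P)=1_D(\lambda),\qquad\chi(\bP)=1_D(\lambda^*),\qquad\chi(Q(x))=|x-\lambda|^2 .$$
Since $(P-\bP)^3=P-\bP$, this difference is zero as soon as it is annihilated by all characters. This gives (a).

(b) We have $\bR(z)=-R(-z)$ and $\Sigma=-\Sigma$. The substitution $z\mapsto-z$ identifies $\bP$. By (R1), two Riesz projectors of $T$ coincide exactly when their spectral sets do.
\end{proof}

\section{\bf The $\F$-resolvent operators and their series expansions}\label{series}

In Sections \ref{series}--\ref{odd} the dimension $n\ge3$ is odd.

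\begin{definition}\label{defF}
For $T\in\mathcal K(V_n)$ and $s=u+Iv\in\rho_S(T)$ we set
$$\Phi(z)=R(z)^{h+1}\bR(z)^h,\qquad \F_n^L(s,T)=\gamma_n\pi_I^L(\Phi(z)),\qquad \F_n^R(s,T)=\gamma_n\pi_I^R(\Phi(z)).$$
\end{definition}

As $\Phi(z^*)$ is the complex conjugate of $\Phi(z)$, the definition is unchanged when $(v,I)$ is replaced by $(-v,-I)$. We write $(a)_j$ for the Pochhammer symbol.

\begin{proposition}
If $T$ is a bounded paravector operator with commuting components, Definition \ref{defF} agrees with \eqref{Fres}. For every bounded $T$ and large $|z|$,
\begin{equation}\label{expansion}
\Phi(z)=z^{-n}\Big(\id-\frac Tz\Big)^{-h-1}\Big(\id-\frac{\bT}z\Big)^{-h}
=\sum_{j,k\ge0}\frac{(h+1)_j(h)_k}{j!\,k!}\,T^j\,\bT^{\,k}\,z^{-n-j-k}.
\end{equation}
\end{proposition}

\begin{proof}
For commuting components, $Q(z)=(z\id-T)(z\id-\bT)$ is a polynomial with coefficients in $\mathcal B(V)$, and $\Phi(z)=(z\id-\bT)Q(z)^{-h-1}=Q(z)^{-h-1}(z\id-\bT)$. On the complexification of $\mathcal B(V)$ the maps $\pi_I^L$ and $\pi_I^R$ coincide and are multiplicative, so they send $Q(z)^{-1}$ to $\mathcal Q_s(T)$. Moreover, $\pi_I^L$ commutes with multiplication by $\bT$ on the left, and $\pi_I^R$ with multiplication by $\bT$ on the right. This gives \eqref{Fres}. Formula \eqref{expansion} is the product of two binomial series.
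\end{proof}

With $m=2h+j+k$ and $\ell=k+1$, the coefficient in \eqref{expansion} is $\gamma_n^{-1}K_\ell(m,h)$ in the notation of \cite[Section 3]{CDS}. So $\F_n^L(s,T)$ is the sum of the series given there, even when the components do not commute.

We now define $\check P$ by \eqref{Pcheck} for every admissible $G$ and, when $T$ is bounded, $\breve f(T)$ by \eqref{Fcalc}. If $D$ is the trace of $U$ and $f=\sum_Af_Ae_A$, then \eqref{transfer} gives
\begin{equation}\label{calc}
\breve f(T)=\gamma_n\sum_A\Big(\frac1{2\pi i}\int_{\partial D}f_A(z)\Phi(z)\,dz\Big)e_A .
\end{equation}
The right version of the calculus has $e_A$ on the left.

\section{\bf The moments of the $\F$-resolvent operators}\label{moments}

Let $T\in\mathcal K(V_n)$ and let $G$ be admissible. For integers $a,b,k\ge0$ put
$$M_k^{a,b}=\frac1{2\pi i}\int_{\partial D}z^kR(z)^a\bR(z)^b\,dz .$$
By \eqref{transfer},
\begin{equation}\label{slicemom}
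M_k^{h+1,h}=\frac1{2\pi\gamma_n}\int_{\partial(G\cap\cc_I)}\F_n^L(s,T)\,ds_I\,s^k
=\frac1{2\pi\gamma_n}\int_{\partial(G\cap\cc_I)}s^k\,ds_I\,\F_n^R(s,T).
\end{equation}
In particular, $\check P=M_{n-1}^{h+1,h}$. These integrals depend only on the spectral set $\sigma_S(T)\cap G$.

\begin{theorem}\label{mom}
Let $a,b\ge1$. Then $G$ is balanced if and only if $M_k^{a,b}=0$ for $0\le k\le a+b-2$. In this case $M^{a,b}_{a+b-1}=P$.
\end{theorem}

\begin{proof}
By (R1), the function $PR(z)^a\bR(z)^b\bP$ is holomorphic outside $\Sigma\cap D$ and equals $z^{-a-b}P\bP+O(z^{-a-b-1})$ at infinity. By (R2), the function $(\id-P)R(z)^a\bR(z)^b(\id-\bP)$ is holomorphic near the closure of $D$. Hence, for every admissible $G$ and $0\le k\le a+b-1$,
\begin{equation}\label{corners}
PM_k^{a,b}\bP=\delta_{k,a+b-1}\,P\bP,\qquad(\id-P)M_k^{a,b}(\id-\bP)=0 .
\end{equation}
If $P=\bP$, then $P$ commutes with $M_k^{a,b}$, and \eqref{corners} gives $M_k^{a,b}=\delta_{k,a+b-1}P$.

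Conversely, suppose that the moments of order at most $a+b-2$ vanish. Fix $z_0\in\Omega$ and write $R_0=R(z_0)$, $\bR_0=\bR(z_0)$. The resolvent identity reads $[\id+(z-z_0)R_0]R(z)=R_0$, and likewise for $\bR$. Therefore
$$[\id+(z-z_0)R_0]^{a-1}\,R(z)^a\bR(z)^b\,[\id+(z-z_0)\bR_0]^{b}=R_0^{a-1}R(z)\bR_0^{\,b}.$$
Expand the brackets in powers of $z$ and integrate over $\partial D$. Only the top power $z^{a+b-1}$ contributes on the left, so
$$R_0^{a-1}\big(M^{a,b}_{a+b-1}-P\big)\bR_0^{\,b}=0 .$$
Since $R_0$ is injective and $\bR_0$ has dense range, $M^{a,b}_{a+b-1}=P$. The same argument, with the exponents $a$ and $b-1$ on the brackets, gives $M^{a,b}_{a+b-1}=\bP$.
\end{proof}

Taking $(a,b)=(h+1,h)$ and using Lemma \ref{balanced}(a), we obtain the following extension of the theorem of \cite{CDS}.

\begin{corollary}\label{cormain}
Let $n\ge3$ be odd, let $T\in\mathcal K(V_n)$ and let $G$ be admissible. The integrals \eqref{slicemom} vanish for $0\le k\le n-2$ if and only if $G$ is balanced, and then $\check P=P$. This holds for every admissible $G$ if $T$ is of real type, in particular if $T_0,\dots,T_n$ are bounded, commute and have real spectra.
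\end{corollary}

\begin{theorem}[Well-posedness of the $\F$-functional calculus]\label{well}
Let $T$ be bounded and let $U\supset\sigma_S(T)$ be an axially symmetric open set. The following are equivalent.
\begin{enumerate}[(i)]
\item If $f,g$ are left slice hyperholomorphic on $U$ and $\Delta^hf=\Delta^hg$, then $\breve f(T)=\breve g(T)$.
\item For every connected component $U'$ of $U$, the spectral set $\sigma_S(T)\cap U'$ is balanced.
\end{enumerate}
\end{theorem}

\begin{proof}
The components of $U$ are axially symmetric, and only finitely many of them meet $\sigma_S(T)$. By Lemma \ref{kernel}, statement (i) holds if and only if $\breve f(T)=0$ whenever $f(x)=x^kc$ on one component $U'$ and $f=0$ on the others, where $k\le n-2$ and $c\in\rr_n$. For such $f$ we have $\breve f(T)=\gamma_nM_k^{h+1,h}c$, the moment being taken around $\sigma_S(T)\cap U'$. Now apply Theorem \ref{mom}.
\end{proof}

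\begin{remark}
Up to constants, the polyharmonic and the holomorphic Cliffordian resolvent operators of \cite{CDP25} are $\mathcal Q_s(T)^\ell$ and $(s\id-\bT)\mathcal Q_s(T)^{\ell+1}$. They correspond to $(a,b)=(\ell,\ell)$ and $(a,b)=(\ell+1,\ell)$. Theorem \ref{mom} therefore gives the Riesz projectors of balanced sets for all these calculi. The calculi studied in \cite{CDM} are the cases $n=5$, $a=b\in\{1,2\}$.
\end{remark}

\section{\bf The Riesz projectors for the $\F$-functional calculus: the case of $n$ odd}\label{odd}

Corollary \ref{cormain} leaves open whether $\check P$ can be a projector when $G$ is not balanced. To decide this we compute $\check P$.

\subsection{Operators commuting with their conjugate}
Assume that $T\in\mathcal K(V_n)$ commutes with $\bT$. Then the operators $R(z)$, $\bR(\zeta)$ and all their integrals commute with each other. Put $E=P(\id-\bP)$, so that $\overline E=\bP(\id-P)$ and
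$$\id=P\bP+E+\overline E+(\id-P)(\id-\bP)$$
is a sum of mutually annihilating projectors. Since $P-\bP=E-\overline E$, the set $G$ is balanced if and only if $E=0$.

For $a,b\ge0$ with $a+b\ge1$ define
$$\Pi_{a,b}=M^{a,b}_{a+b-1},\qquad p_{a,b}(w)=\sum_{j=b}^{a+b-1}\binom{a+b-1}{j}w^j(1-w)^{a+b-1-j}.$$
We set $\alpha=p_{h+1,h}$ and $\beta=p_{h,h+1}$. Let $T_E$ and $W$ be the restrictions of $T$ and $\Pi_{1,1}$ to $EX$. They are bounded operators on $EX$, by (R1).

\begin{lemma}\label{formula}
For $z\in\Omega$, the operator $R(z)-\bR(z)$ is injective on $EX$, and on $EX$ we have
\begin{equation}\label{W}
W[R(z)-\bR(z)]=T_ER(z)\bR(z),\qquad(\id-W)[R(z)-\bR(z)]=R(z)[\id-z\bR(z)].
\end{equation}
Moreover,
\begin{equation}\label{explicit}
\check P=P\bP+\alpha(W)E+\overline{\beta(W)E}.
\end{equation}
\end{lemma}

\begin{proof}
For $z,\zeta\in\Omega$ we have
\begin{equation}\label{two}
R(\zeta)\bR(\zeta)[R(z)-\bR(z)]=R(z)\bR(z)[R(\zeta)-\bR(\zeta)].
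\end{equation}
Indeed, the difference of the two sides is
$$R(\zeta)R(z)[\bR(\zeta)-\bR(z)]-\bR(\zeta)\bR(z)[R(\zeta)-R(z)],$$
and both terms equal $(z-\zeta)R(\zeta)R(z)\bR(\zeta)\bR(z)$.

We now work on $EX$, where $P=\id$ and $\bP=0$. Integrating \eqref{two} over $\zeta\in\partial D$ gives $M_0^{1,1}[R(z)-\bR(z)]=R(z)\bR(z)$. The right hand side is injective, hence so is $R(z)-\bR(z)$. Multiplying \eqref{two} by $\zeta$ before integrating gives the first identity in \eqref{W}. The second follows from it, since $T_ER(z)=zR(z)-\id$.

The second identity in \eqref{W} can be rearranged as
$$zR(z)\bR(z)=WR(z)+(\id-W)\bR(z).$$
For $a,b\ge1$, multiply by $z^{a+b-2}R(z)^{a-1}\bR(z)^{b-1}$ and integrate. This gives
$$\Pi_{a,b}=W\,\Pi_{a,b-1}+(\id-W)\,\Pi_{a-1,b}\qquad\text{on }EX.$$
By (R1) and (R2), $\Pi_{a,0}=P=\id$ and $\Pi_{0,b}=\bP=0$ on $EX$. By Pascal's rule, the polynomials $p_{a,b}$ satisfy the same recursion, with $p_{a,0}=1$ and $p_{0,b}=0$. Hence $\Pi_{a,b}E=p_{a,b}(W)E$.

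Finally, $\check P=\Pi_{h+1,h}$ and $\overline{\check P}=\Pi_{h,h+1}$. So $\check PE=\alpha(W)E$ and $\check P\,\overline E=\overline{\beta(W)E}$. By \eqref{corners}, $\check PP\bP=P\bP$ and $\check P(\id-P)(\id-\bP)=0$. Adding the four pieces gives \eqref{explicit}.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge3$ be odd, let $T\in\mathcal K(V_n)$ commute with $\bT$, and let $G$ be admissible. The following are equivalent.
\begin{enumerate}[(i)]
\item $\check P$ is a projector.
\item $\overline{\check P}=\check P$.
\item $\bT^{\,h}T^hP(\id-\bP)=0$, that is, the range of $T^hP(\id-\bP)$ lies in $\ker\bT^{\,h}$.
\end{enumerate}
When they hold, $\check P=P\bP$ if $0\in G$, and $\check P=P+\bP-P\bP$ if $0\notin G$.

Furthermore, $\check P=P$ if and only if $G$ is balanced. If $T$ is injective, then $\check P$ is a projector if and only if $G$ is balanced.
\end{theorem}

\begin{proof}
We show that each of the three conditions is equivalent to
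\begin{equation}\label{nil}
W^h(\id-W)^h=0 .
\end{equation}

By \eqref{explicit}, condition (i) holds if and only if $\alpha(1-\alpha)$ and $\beta(1-\beta)$ both annihilate $W$. By Bezout's identity, this happens if and only if their greatest common divisor annihilates $W$. That divisor is $w^h(1-w)^h$, by Lemma \ref{gcd}.

Again by \eqref{explicit}, condition (ii) holds if and only if $\alpha(W)=\beta(W)$. This is \eqref{nil}, because $\alpha-\beta=\binom{2h}hw^h(1-w)^h$.

For (iii), fix $z\in\Omega$. By \eqref{W}, on $EX$,
$$[R(z)-\bR(z)]^{2h}\,W^h(\id-W)^h=R(z)^{2h}\bR(z)^h\,[\id-z\bR(z)]^h\,T_E^h .$$
By injectivity, \eqref{nil} is equivalent to $[\id-z\bR(z)]^hT_E^h=0$. It remains to note that
\begin{equation}\label{ker}
\ker[\id-z\bR(z)]^h=\ker\bT^{\,h}.
\end{equation}
A vector $y$ in the left hand side satisfies $y=\bR(z)q(\bR(z))y$ for a polynomial $q$. Iterating, we get $y\in\dom\bT^{\,h}$. On this domain $[\id-z\bR(z)]^h=(-1)^h\bR(z)^h\bT^{\,h}$, and \eqref{ker} follows.

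Suppose now that (i)--(iii) hold. If $0\in G$, the part of $\bT$ in $(\id-\bP)X\supset EX$ is injective by (R2). So (iii) gives $T_E^h=0$, and \eqref{W} gives $W^h=0$. By Lemma \ref{gcd}, $\alpha(W)=\beta(W)=0$, hence $\check P=P\bP$. If $0\notin G$, then $T_E$ is invertible by (R1), so $EX\subset\ker\bT^{\,h}$. By \eqref{ker} and \eqref{W}, $(\id-W)^h=0$. Thus $\alpha(W)=\beta(W)=\id$, and $\check P=P\bP+E+\overline E=P+\bP-P\bP$.

If $\check P=P$, then (i) holds, and (ii) gives $P=\bP$. The converse is Corollary \ref{cormain}. If $T$ is injective, then so is $\bT$, and (iii) reduces to $E=0$.
\end{proof}

\subsection{Vector operators}
For vector operators the formula \eqref{explicit} becomes linear, and it can be solved for $P$. We write $\check P_G$ to indicate the set $G$.

\begin{theorem}\label{vector}
Let $n\ge3$ be odd, let $T\in\mathcal K(V_n)$ be a vector operator and let $G$ be admissible. Put $\sigma_1=\sigma_S(T)\cap G$ and $c_h=4^{-h}\binom{2h}h$. Then
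\begin{equation}\label{vec1}
\check P_G=\frac{1+c_h}2\,P+\frac{1-c_h}2\,\bP .
\end{equation}
This operator is a projector if and only if $\sigma_1=-\sigma_1$, and then it equals $P$. In all cases
\begin{equation}\label{vec2}
P=\frac12\Big(1+\frac1{c_h}\Big)\check P_G+\frac12\Big(1-\frac1{c_h}\Big)\check P_{-G}.
\end{equation}
\end{theorem}

\begin{proof}
Since $\bT=-T$, we have $R(z)-\bR(z)=2TR(z)\bR(z)$. By \eqref{W} and injectivity, $W=\frac12\id$. Lemma \ref{gcd} gives $\alpha(\frac12)=\frac12(1+c_h)$ and $\beta(\frac12)=\frac12(1-c_h)$. Substituting in \eqref{explicit} proves \eqref{vec1}. Condition \eqref{nil} now holds only if $E=0$, which means $\sigma_1=-\sigma_1$ by Lemma \ref{balanced}(b). By the same lemma, replacing $G$ by $-G$ interchanges $P$ and $\bP$. So
$$\check P_G+\check P_{-G}=P+\bP,\qquad\check P_G-\check P_{-G}=c_h(P-\bP),$$
and \eqref{vec2} follows.
\end{proof}

For a bounded vector operator, \eqref{vec2} says that every Riesz projector is of the form $\breve f(T)$, where $f$ is $x^{n-1}$ times a real function that is locally constant near $\sigma_S(T)$.

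\subsection{Counterexamples}

\begin{example}
Let $V=\rr^2$, $B=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=e_1B$. The components commute and $T_0=0$, but $\sigma(B)=\{\pm i\}$. We have $T^2=\id$ and $\sigma_S(T)=\{\pm1\}$. For a small ball $G$ around $1$,
$$P=\tfrac12(\id+T),\qquad\check P=\tfrac12(\id+c_hT),\qquad\check P^2-\check P=\tfrac14(c_h^2-1)\id\ne0 .$$
So the assumption of real spectra in \cite{CDS} cannot simply be deleted. By Theorem \ref{well}, the calculus is not well posed on two disjoint balls around $\pm1$.

The same failure occurs for the Dirac operator $\sum_je_j\partial_j$ on a flat torus. The integral \eqref{Pcheck} around a single nonzero eigenvalue is never a projector, while \eqref{vec2} gives the eigenprojector.
\end{example}

For paravector operators there is in general no substitute for \eqref{vec2}.

\begin{proposition}\label{norepair}
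Let $n\ge3$ be odd. There is a paravector operator $T$ with commuting components on $V=\rr^4$, with $\sigma_S(T)=\{\pm1\}$, whose Riesz projector at $1$ differs from $\breve f(T)$ for every left or right slice hyperholomorphic function $f$ defined near $\sigma_S(T)$.
\end{proposition}

\begin{proof}
On $V=\rr^2\otimes\rr^2$ let $B=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\otimes1$ and $N=1\otimes\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Put
$$T=\tfrac12N+e_1B(\id-\tfrac12N),\qquad P=\tfrac12(\id+e_1B).$$
Then $P$ is a projector commuting with $N$, and
$$T=P+(N-\id)(\id-P),\qquad\bT=(N-\id)P+(\id-P).$$
So $\sigma_S(T)=\{\pm1\}$ and $P$ is the Riesz projector at $1$. For $f=\sum_Af_Ae_A$ set
$$d_{a,b}=\gamma_n\sum_A\Big(\frac1{2\pi i}\int_{\partial D}\frac{f_A(z)\,dz}{(z-1)^a(z+1)^b}\Big)e_A\in\rr_n ,$$
where $D$ is the union of two small discs around $\pm1$. Since $N^2=0$, formula \eqref{calc} becomes
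$$\breve f(T)=P\big(d_{h+1,h}+hNd_{h+1,h+1}\big)+(\id-P)\big(d_{h,h+1}+(h+1)Nd_{h,h+2}\big).$$
The matrices $\id,N,B,BN$ are linearly independent. Hence $(\id\pm e_1B)(d+Nd')=0$, with $d,d'\in\rr_n$, forces $d=d'=0$. Thus $\breve f(T)=P$ would imply
$$d_{h+1,h}=1,\qquad d_{h+1,h+1}=0,\qquad d_{h,h+1}=0 .$$
But $\frac1{z-1}-\frac1{z+1}=\frac2{(z-1)(z+1)}$ gives $d_{h+1,h}-d_{h,h+1}=2d_{h+1,h+1}$, a contradiction. For right slice hyperholomorphic functions the computation is the same, with the $d_{a,b}$ on the left.
\end{proof}

\begin{example}\label{triangular}
Theorem \ref{main} fails if $T$ does not commute with $\bT$. Take the invertible operator $T=\left(\begin{smallmatrix}1&e_1\\0&-1\end{smallmatrix}\right)$ and a small ball $G$ around $1$. Then $\Phi(z)$ is upper triangular with diagonal entries $(z-1)^{-n}$ and $(z+1)^{-n}$. So $\check P$ has the form $\left(\begin{smallmatrix}1&*\\0&0\end{smallmatrix}\right)$ and is a projector. However, $P=\left(\begin{smallmatrix}1&e_1/2\\0&0\end{smallmatrix}\right)\neq\bP$.
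\end{example}

\section{\bf The Riesz projectors for the $\F$-functional calculus: the case of $n$ even}\label{sec:even}

Let $n\ge2$ be even, so that $h$ is half an odd integer, and let $T$ be bounded. The series \eqref{expansion} still defines a holomorphic function $\Phi$ for large $|z|$, and we take $\pi_I^L(\Phi)$ and $\pi_I^R(\Phi)$ as the normalized $\F$-resolvent operators. For commuting components and large positive $z$ we have $\Phi(z)=(z\id-\bT)Q(z)^{-(n+1)/2}$. This is the formula \eqref{Fres} with a fractional power, as for the $\F$-kernels in \cite{CDQS}. The constant $\gamma_n$ cancels in \eqref{Pcheck} and plays no role.

The new feature is that $\Phi$ has branches. Differentiating \eqref{expansion} gives
\begin{equation}\label{ode}
\Phi'(z)=-(h+1)R(z)\Phi(z)-h\,\Phi(z)\bR(z).
\end{equation}
The values of $R$ commute with each other, and so do those of $\bR$. Hence a local solution of \eqref{ode} continues along any path $\gamma\subset\Omega$ from $z_0$ to $z$, and
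\begin{equation}\label{cont}
\Phi(z)=e^{-(h+1)\Lambda}\,\Phi(z_0)\,e^{-h\overline\Lambda},\qquad\Lambda=\int_\gamma R(\zeta)\,d\zeta,\quad\overline\Lambda=\int_\gamma\bR(\zeta)\,d\zeta .
\end{equation}

Let $\Gamma\subset\Omega$ be a positively oriented piecewise $C^1$ Jordan curve with interior $D$. We do not require $D=D^*$. We choose a value of $\Phi$ at a point $z_0\in\Gamma$ in either of two ways, and continue it along $\Gamma$ by \eqref{cont}.
\begin{enumerate}[(a)]
\item If $\Gamma$ lies in the unbounded component of $\Omega$, we continue the series \eqref{expansion} to $\Gamma$ along any path in $\Omega\setminus D$. Such a path exists: stop a path coming from infinity when it first meets $\Gamma$.
\item If $T$ is of real type and $\Gamma$ meets $\rr$, we let $z_0$ be the largest real point of $\Gamma$ and put $\Phi(z_0)=(z_0\id-\bT)Q(z_0)^{-h-1}$. Here we take the principal power, which is defined by Lemma \ref{balanced}(a).
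\end{enumerate}

\begin{theorem}\label{even}
Let $n\ge2$ be even and let $T$ be bounded. In both cases (a) and (b), the function $\Phi$ is single valued on $\Gamma$ if and only if $P=\bP$. When this holds,
\begin{equation}\label{evenmom}
\frac1{2\pi i}\int_\Gamma z^k\Phi(z)\,dz=\delta_{k,n-1}\,P,\qquad0\le k\le n-1 .
\end{equation}
If moreover $\Sigma\cap D=(\Sigma\cap D)^*$, then for every $I\in\mathbb S$
$$\check P:=\frac1{2\pi}\int_{\Gamma_I}\pi_I^L(\Phi(z))\,ds_I\,s^{n-1}=\frac1{2\pi}\int_{\Gamma_I}s^{n-1}\,ds_I\,\pi_I^R(\Phi(z))=P$$
is the Riesz projector of the $S$-functional calculus. For operators of real type, the conditions $P=\bP$ and $\Sigma\cap D=(\Sigma\cap D)^*$ are equivalent.
\end{theorem}

\begin{proof}
In both cases $\Phi(z_0)=YZ$, where $Y$ and $Z$ are invertible, $Y$ commutes with $P$, and $Z$ commutes with $\bP$. In case (a) this follows from \eqref{expansion} and \eqref{cont}. In case (b) take $Z=\id$.

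After one turn around $\Gamma$ we have $\Lambda=2\pi iP$ and $\overline\Lambda=2\pi i\bP$. As $2h$ is odd, \eqref{cont} gives the final value
$$(\id-2P)\,YZ\,(\id-2\bP)=Y(\id-2P)(\id-2\bP)Z .$$
It equals $YZ$ if and only if $P=\bP$.

Assume that $P=\bP$. Then $P$ commutes with $T$, with $\bT$ and with the values of $\Phi$, so we may argue separately on $(\id-P)X$ and on $PX$.

On $(\id-P)X$, the coefficients of \eqref{ode} are holomorphic in a simply connected neighbourhood of $D\cup\Gamma$, by (R2). So $\Phi$ extends holomorphically to that neighbourhood, and the integral in \eqref{evenmom} vanishes.

On $PX$, choose a closed Jordan domain $D'\subset D$ containing $\Sigma\cap D$. By (R1), the coefficients of \eqref{ode} are holomorphic on $\cc\setminus D'$. Along a closed path in $\cc\setminus D'$ that winds $m$ times around $D'$, we have $\Lambda=\overline\Lambda=2\pi im\,\id$, and \eqref{cont} multiplies $\Phi$ by $e^{-2\pi imn}=1$. Hence the series \eqref{expansion}, restricted to $PX$, extends to a single valued function $\Phi_\infty$ on $\cc\setminus D'$.

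We claim that $\Phi=\Phi_\infty$ on $\Gamma$. In case (a) this holds because the path lies in $\cc\setminus D'$. In case (b), the half line $[z_0,\infty)$ does not meet $D$. So, for $x\ge z_0$, the operator $Q(x)|_{PX}$ is invertible and has spectrum in $(0,\infty)$. The function $x\mapsto(x\id-\bT)Q(x)^{-h-1}$ on $PX$ solves \eqref{ode} and agrees with \eqref{expansion} for large $x$. It therefore equals $\Phi_\infty$ at $z_0$, which proves the claim.

Since $\Phi_\infty(z)=z^{-n}\id+O(z^{-n-1})$, moving $\Gamma$ to a large circle proves \eqref{evenmom}. If $\Sigma\cap D$ is symmetric, then $P\in\mathcal B(V_n)$, and \eqref{transfer} gives the formula for $\check P$. The last assertion is Lemma \ref{balanced}(a).
\end{proof}

\begin{corollary}\label{evencor}
Let $n\ge2$ be even, let $T$ be bounded and suppose that $\Omega$ is connected. Then every nonempty balanced spectral set is enclosed by a Jordan curve for which $\check P$ is its Riesz projector. In particular, this holds for every nonempty spectral set if $T_0=0$ and $T_1,\dots,T_n$ commute and have real spectra.
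\end{corollary}

\begin{proof}
Write $\Sigma=\Sigma_1\cup\Sigma_2$, where $\Sigma_1$ is the trace of the spectral set and $\Sigma_2$ is its complement in $\Sigma$. By Hilbert's lemniscate theorem \cite[Section 5.5]{Ran}, a compact set with connected complement has arbitrarily small neighbourhoods that are finite unions of disjoint closed smooth Jordan domains. Choose one for $\Sigma$ in which no domain meets both $\Sigma_1$ and $\Sigma_2$. Joining the domains that meet $\Sigma_1$ by thin strips, we obtain a Jordan curve in $\Omega$ that encloses exactly $\Sigma_1$. Now apply Theorem \ref{even}, case (a).

Under the last assumptions, $T$ is of real type and $\Sigma$ is a compact subset of $i\rr$. So $\Omega$ is connected and every spectral set is balanced.
\end{proof}

\begin{example}\label{nested}
Some topological assumption is needed in Corollary \ref{evencor}. Let $K=\{2i\}\cup\{\lambda:|\lambda-2i|=1\}$ and $V=C(K,\rr)$. Let $T=T_0+e_1T_1$, where $T_0$ and $T_1$ are the multiplications by $\operatorname{Re}\lambda$ and $\operatorname{Im}\lambda$. Then $T$ is of real type and $\Sigma=K\cup K^*$, so $\{\pm2i\}$ is the trace of a balanced spectral set.

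The first step in the proof of Theorem \ref{even} applies to any invertible initial value that commutes with $P$. Hence a branch of $(z\id-\bT)Q(z)^{-(n+1)/2}$ is single valued on a Jordan curve only if the curve encloses a symmetric part of $\Sigma$. A curve in $\Omega$ that encloses both $2i$ and $-2i$ lies outside the two circles, and so it encloses all of $\Sigma$. Thus $\{\pm2i\}$ cannot be isolated.
\end{example}

\section{\bf Appendix}

In this section $h\ge1$ is an integer and $n=2h+1$. The last step in the first proof is the classical Enestr\"om-Kakeya argument.

\begin{lemma}\label{gcd}
The polynomials $\alpha=p_{h+1,h}$ and $\beta=p_{h,h+1}$ satisfy
$$\alpha(w)-\beta(w)=\binom{2h}hw^h(1-w)^h,\qquad\alpha(w)+\beta(1-w)=1 .$$
Both $\alpha$ and $\beta$ are divisible by $w^h$, and both $1-\alpha$ and $1-\beta$ are divisible by $(1-w)^h$. The greatest common divisor of $\alpha(1-\alpha)$ and $\beta(1-\beta)$ is $w^h(1-w)^h$.
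\end{lemma}

\begin{proof}
With $b_j(w)=\binom{2h}jw^j(1-w)^{2h-j}$ we have
$$\alpha=\sum_{j\ge h}b_j,\qquad\beta=\sum_{j>h}b_j,\qquad1-\alpha=\sum_{j<h}b_j,\qquad1-\beta=\sum_{j\le h}b_j .$$
The identities and the divisibility statements follow. We also see that $\alpha(1-\alpha)$ vanishes to order exactly $h$ at $0$, and $\beta(1-\beta)$ to order exactly $h$ at $1$. It remains to exclude a common zero $w\in\cc\setminus\{0,1\}$.

At such a point $\alpha\neq\beta$, so $(\alpha,\beta)$ is $(1,0)$ or $(0,1)$. Put $t=w/(1-w)\neq0$, so that
$$b_{h\pm k}(w)=w^h(1-w)^h\binom{2h}{h+k}t^{\pm k}.$$
In the first case $\beta=1-\alpha=0$, so both $t$ and $1/t$ are zeros of $\sum_{k=1}^h\binom{2h}{h+k}y^{k-1}$. In the second case $\alpha=1-\beta=0$, so both are zeros of $\sum_{k=0}^h\binom{2h}{h+k}y^{k}$.

Each of these polynomials has the form $q(y)=\sum_{k=0}^ma_ky^k$ with $a_0>\dots>a_m>a_{m+1}:=0$. We have
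$$(1-y)q(y)=a_0-\sum_{k=1}^{m+1}(a_{k-1}-a_k)y^k,$$
where the coefficients in the sum are positive and add up to $a_0$. For $|y|\le1$ the right hand side therefore vanishes only at $y=1$, and $q(1)>0$. So $q$ has no zeros in the closed unit disc. This is a contradiction, because that disc contains $t$ or $1/t$.
\end{proof}

The next lemma is known \cite{CPSS,CDP26}. We include a proof which also covers sets that do not meet the real axis.

\begin{lemma}\label{kernel}
Let $U$ be a connected axially symmetric open set and let $f$ be left slice hyperholomorphic on $U$. Then $\Delta^hf=0$ if and only if $f(x)=\sum_{k=0}^{n-2}x^ka_k$ with $a_k\in\rr_n$.
\end{lemma}

\begin{proof}
These polynomials are annihilated by $\Delta^h$, which has order $n-1$. For the converse, choose a disc $B$ whose closure lies in the upper half plane and in the trace of $U$. For intrinsic $f$ put
$$g(\lambda,\mu)=\frac1{2\pi i}\int_{\partial(B\cup B^*)}\frac{f(z)\,dz}{(z-\lambda)(z-\mu)^h},\qquad(\lambda,\mu)\in B\times B^*.$$
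The Fueter-Sce theorem in integral form \cite{CSS} states that \eqref{Fcalc}, with $T$ replaced by a paravector $x$ in the domain of integration, equals $\Delta^hf(x)$. Integrating in the plane $\cc_J$ that contains $x=u+Jv$, and identifying $J$ with $i$, we get
$$\Delta^hf(u+Jv)=\frac{\gamma_n}{h!}\,(\partial_\lambda^hg)(\lambda,\lambda^*),\qquad\lambda=u+iv\in B .$$
In particular, $\Delta^hf(u+Jv)=\varphi+J\psi$ with $\varphi,\psi$ real and independent of $J$. Comparing $J$ with $-J$, we see that $\Delta^h\sum_Af_Ae_A=0$ implies $\Delta^hf_A=0$ at these points, for every $A$. So we may assume that $f$ is intrinsic.

The holomorphic function $\partial_\lambda^hg$ vanishes on $\{\mu=\lambda^*\}$, hence identically. Thus $g(\cdot,\mu)$ is a polynomial of degree less than $h$. By the residue theorem,
$$f(\lambda)=t_\mu(\lambda)+(\lambda-\mu)^hg(\lambda,\mu),\qquad\lambda\in B,$$
where $t_\mu$ is the Taylor polynomial of $f$ at $\mu$ of degree $h-1$. The right hand side is a polynomial $p(\lambda)$ of degree at most $2h-1$. It does not depend on $\mu$, since it agrees with $f$ on $B$. Evaluating it at $\lambda=\mu$ gives $p(\mu)=f(\mu)$ for all $\mu\in B^*$. So $f=p$ on $B\cup B^*$, and $p$ has real coefficients because $f$ is intrinsic. Every component of the trace of $U$ contains $B$ or $B^*$, and the identity principle concludes the proof.
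\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGS} D. Alpay, F. Colombo, J. Gantner, I. Sabadini, \emph{A new resolvent equation for the $S$-functional calculus}, J. Geom. Anal. 25 (2015), 1939--1968.

\bibitem{CDM} F. Colombo, A. De Martino, J. Marques Da Costa, \emph{The resolvent equations for the harmonic and bi-harmonic functional calculi in dimension five}, arXiv:2603.15349.

\bibitem{CDP25} F. Colombo, A. De Martino, S. Pinton, \emph{Functions and operators of the polyharmonic and polyanalytic Clifford fine structures on the $S$-spectrum}, arXiv:2501.14716.

\bibitem{CDP26} F. Colombo, A. De Martino, S. Pinton, \emph{A unified approach to the Dirac fine structures on the $S$-spectrum and a connection with Gegenbauer polynomials}, arXiv:2602.04387.

\bibitem{CDQS} F. Colombo, A. De Martino, T. Qian, I. Sabadini, \emph{The Poisson kernel and the Fourier transform of the slice monogenic Cauchy kernels}, arXiv:2112.05169.

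\bibitem{CDS} F. Colombo, A. De Martino, I. Sabadini, \emph{The $\F$-resolvent equation and Riesz projectors for the $\F$-functional calculus}, arXiv:2112.04830.

\bibitem{CG} F. Colombo, J. Gantner, \emph{Formulations of the $F$-functional calculus and some consequences}, arXiv:1403.3775.

\bibitem{CGK} F. Colombo, J. Gantner, D. P. Kimsey, \emph{Spectral theory on the $S$-spectrum for quaternionic operators}, Oper. Theory Adv. Appl. 270, Birkh\"auser, 2018.

\bibitem{CPSS} F. Colombo, D. Pe\~na Pe\~na, I. Sabadini, F. Sommen, \emph{A new integral formula for the inverse Fueter mapping theorem}, J. Math. Anal. Appl. 417 (2014), 112--122.

\bibitem{CSS} F. Colombo, I. Sabadini, F. Sommen, \emph{The Fueter mapping theorem in integral form and the $\F$-functional calculus}, Math. Methods Appl. Sci. 33 (2010), 2050--2066.

\bibitem{Gan17} J. Gantner, \emph{A direct approach to the $S$-functional calculus for closed operators}, J. Operator Theory 77 (2017), 287--331.

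\bibitem{Gan20} J. Gantner, \emph{Operator theory on one-sided quaternion linear spaces: intrinsic $S$-functional calculus and spectral operators}, Mem. Amer. Math. Soc. 267 (2020).

\bibitem{Jef} B. Jefferies, \emph{Spectral properties of noncommuting operators}, Lecture Notes in Math. 1843, Springer, 2004.

\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{Ran} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{Vas} F.-H. Vasilescu, \emph{Spectrum and analytic functional calculus for Clifford operators via stem functions}, Concr. Oper. 8 (2021).

\end{thebibliography}

\end{document}
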